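\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\kl}{kl}

\title[Exact dimension of exceptional directions]{The exact Hausdorff dimension of exceptional directions on every translation surface}
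\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Al-Saqban, Apisa, Erchenko, Khalil, Mirzadeh and Uyanik showed that the directions in which Birkhoff averages along Teichm\"uller geodesics deviate by $\e$ have Hausdorff dimension less than $1$. We compute this dimension on \emph{every} translation surface. For $\e$ below a threshold it equals $1-I(\e)/2$, where $I$ is the large deviation rate of the affine measure on the orbit closure. For a Lipschitz function of asymptotic variance $\sigma^2>0$ the threshold is positive and the dimension is $1-\e^2/4\sigma^2+O(\e^3\log^2\e)$. We also show that for large $\e$ the dimension is not determined by the orbit closure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a conformal expanding map, the dimension of the set of points with a prescribed Birkhoff average is obtained from the pressure by a Legendre transform \cite{PW}. The directions on a fixed translation surface fall outside this theory. They form a single curve in an unstable leaf of the Teichm\"uller flow, and unless the $\mathrm{SL}_2(\R)$-orbit is closed, the leaf has larger dimension. A priori, a particular curve could meet the deviating set in an atypical way.

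Using the theorems of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM}, Chaika and Eskin \cite{CE} proved that on every surface almost every direction is Birkhoff generic. Al-Saqban, Apisa, Erchenko, Khalil, Mirzadeh and Uyanik \cite{A+} then proved that the directions deviating by $\e$ have dimension at most some $\delta<1$. Their $\delta$ comes from a compactness argument, which says nothing about its dependence on $\e$. Their bound $1/2$ for directions that diverge on average was later shown to be exact by Apisa and Masur \cite{AM}. We know of no corresponding result for Birkhoff deviations, nor of any rate in $\e$ valid on every surface. The closest later work is Solan's gap theorem for critical exponents of Veech groups \cite{So}, whose proof concerns invariant measures of almost full dimension along horocycles.

In this article we determine the optimal $\delta$ for small deviations, with no hypothesis on the surface or on its orbit closure.

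\subsection*{Formulation of Results}
Let $\mc M$ be an affine invariant submanifold of a stratum $\mc H_1(\alpha)$ of unit area abelian differentials, with affine probability measure $\nu_{\mc M}$. We write
\[
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\quad
r_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\quad
h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad
\check h_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
For a bounded continuous function $f$ on $\mc M$, put $\osc f=\sup f-\inf f$ and
\[
\overline B(\omega,f,\e)=\Big\{\theta\in[0,2\pi]:\limsup_{T\to\infty}\frac1T\int_0^Tf(g_tr_\theta\omega)\,dt\ge\nu_{\mc M}(f)+\e\Big\}.
\]
Define $\underline B(\omega,f,\e)\subseteq\overline B(\omega,f,\e)$ in the same way with $\liminf$.

\subsection*{The Dimension Formula}

\begin{theorem}\label{main}
For every $\mc M$ there is $\eta\in(0,1)$ with the following property. Let $f$ be a non-constant bounded continuous function on $\mc M$, and let $\lambda_0=\eta/\osc f$. The limit
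\[
\Lambda_f(\lambda)=\lim_{T\to\infty}\frac1T\log\int_{\mc M}\exp\Big(\lambda\int_0^T\big(f(g_tx)-\nu_{\mc M}(f)\big)dt\Big)d\nu_{\mc M}(x)
\]
exists for $0\le\lambda\le\lambda_0$. Let $\e_0(f)$ be its left derivative at $\lambda_0$, and let
\[
I_f(\e)=\max_{0\le\lambda\le\lambda_0}\big(\lambda\e-\Lambda_f(\lambda)\big).
\]
For $0<\e\le\osc f$ and $\delta>0$, there are proper affine invariant submanifolds $\mc N_1,\dots,\mc N_k$ of $\mc M$ such that every $\omega\in\mc M\setminus\bigcup\mc N_i$ satisfies
\begin{enumerate}
\item $\dim_H\overline B(\omega,f,\e)\le1-\frac12I_f(\e)+\delta$;
\item $\dim_H\underline B(\omega,f,\e)\ge1-\frac12I_f(\e)-\delta$, provided $\e<\e_0(f)$.
\end{enumerate}
In particular, for \emph{every} $\omega$ with orbit closure $\mc M$ and every $0<\e<\e_0(f)$,
\[
\dim_H\underline B(\omega,f,\e)=\dim_H\overline B(\omega,f,\e)=1-\tfrac12I_f(\e).
\]
\end{theorem}

Thus, when $\e<\e_0(\pm f)$, the infimum of the constants $\delta$ admissible in \cite[Theorem 1.1]{A+} is $1-\frac12\min\{I_f(\e),I_{-f}(\e)\}$.

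The word Lipschitz always refers to the metric of Avila, Gou\"ezel and Yoccoz \cite{AGY}. Smooth compactly supported functions are Lipschitz. For bounded Lipschitz $f$, exponential mixing allows us to define
\[
\sigma^2(f)=\int_{-\infty}^\infty\big(\nu_{\mc M}(f\cdot f\circ g_t)-\nu_{\mc M}(f)^2\big)\,dt .
\]

\begin{corollary}\label{quad}
Let $\omega$ be any translation surface and $\mc M$ its orbit closure. Let $f$ be a bounded Lipschitz function on $\mc M$ with $\sigma^2(f)>0$. Then $\e_0(\pm f)>0$, and as $\e\to0$ the set
\[
\Big\{\theta:\limsup_{T\to\infty}\Big|\frac1T\int_0^Tf(g_tr_\theta\omega)\,dt-\nu_{\mc M}(f)\Big|\ge\e\Big\}
\]
has Hausdorff dimension
\[
1-\frac{\e^2}{4\sigma^2(f)}+O(\e^3\log^2\e).
\]
The implied constant depends only on $f$ and $\mc M$.
\end{corollary}

\subsection*{The Range of the Formula}
One would like a formula, depending only on $\mc M$, for all $\e$. No such formula exists.

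\begin{theorem}\label{counter}
Suppose that the Veech group of $\omega$ is non-elementary and is not a lattice, as in McMullen's examples \cite{Mc}. Let $\mc M$ be the orbit closure of $\omega$. There are a compactly supported Lipschitz function $f$ and $\e>0$ such that $\dim_H\underline B(\omega,f,\e)>0$, while $\overline B(\omega',f,\e)$ is empty for $\nu_{\mc M}$-almost every $\omega'$.
\end{theorem}

\begin{remark}
Our proof uses \cite[Theorem 1.1]{A+}, and the constant $\eta$ is not effective. If $\e_0(f)=0$, Theorem~\ref{main} gives only the upper bound, with $I_f(\e)=\lambda_0\e$. We do not treat deviations in Oseledets' theorem.
\end{remark}

\subsection*{Outline of Proofs and Paper Organization}
We compare the exponential integral along one horocycle arc with the same integral over $\mc M$. In Section~\ref{sec:conc}, the spectral gap shows that they grow at the same rate outside an exponentially small set of arcs. The main task is to prove that stationary measures of almost full dimension along horocycles do not see this set.

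This is done in Section~\ref{sec:dim}. In period coordinates $(x,y)$, the line $[x]$ is determined by the future of the geodesic and $[y]$ by its past. They are therefore almost independent, as in the work of Barreira, Pesin and Schmeling \cite{BPS}. The horocycle flow moves $x$ in the direction $y$. It follows that the law of $[x]$ is almost saturated, in the sense of Hochman \cite{Ho}, in many directions at once. A closing argument in the spirit of \cite{LM}, based on Section~\ref{sec:tensor}, shows that these directions span the tangent space. As in \cite{So}, the algebraic hull computed in \cite{EFW} is the essential input. An estimate related to Orponen's radial projection theorem \cite{Or} then gives \emph{full} dimension for the plane spanned by $x$ and $y$. This is why the final formula has no loss.

In Section~\ref{sec:proof} we pass from stationary measures to individual surfaces, using the height functions of Section~\ref{sec:height}. The stopping rule in the lower bound is modeled on Katznelson and Weiss \cite{KW}. Section~\ref{sec:counter} proves Theorem~\ref{counter}.

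\section{Preliminaries}

The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Reduction to horocycles}
Let $G=\mathrm{SL}_2(\R)$. Pass to the finite cover of the stratum with labeled zeros and a level $3$ structure. Let $X$ be a component of the normalization of the preimage of $\mc M$. It is a manifold with an ergodic $G$-invariant affine probability measure $\nu$. The equivariant map $\pi:X\to\mc M$ is proper and onto, has fibers of bounded cardinality, and sends $\nu$ to $\nu_{\mc M}$. We lift functions to $X$ without comment.

A \emph{special set} is the preimage in $X$ of a finite, possibly empty, union of proper affine invariant submanifolds of $\mc M$. A point is \emph{generic} if it lies in no special set. By \cite{EMM}, there are countably many special sets and generic points have dense orbits. Each special set has a bounded number of local branches, since it is algebraic \cite{Fi1}.

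Write $S_T\vp(z)=\int_0^T\vp(g_tz)\,dt$.

\begin{theorem}[Analogue of Theorem~\ref{main}]\label{horo}
There is $\eta\in(0,1)$ such that the following holds. Let $f,\e,\delta$ be as in Theorem~\ref{main}, with $\nu(f)=0$. Then $\Lambda_f$ exists on $[0,\lambda_0]$. Moreover, there are bounded Lipschitz functions $f^-\le f\le f^+$ on $X$ and a special set outside which every $z$ satisfies
\begin{enumerate}
\item $\dim_H\{s\in[0,1]:\limsup\frac1TS_Tf^+(h_sz)\ge\e\}\le1-\frac12I_f(\e)+\delta$;
\item $\dim_H\{s\in[0,1]:\liminf\frac1TS_Tf^-(h_sz)\ge\e\}\ge1-\frac12I_f(\e)-\delta$, provided $\e<\e_0(f)$.
\end{enumerate}
\end{theorem}

We have $r_\theta=\check h_{-\tan\theta}\,g_{\log\cos\theta}\,h_{\tan\theta}$ for $0\le\theta\le\pi/4$. Hence $S_Tf^\pm(r_\theta z)-S_Tf^\pm(h_{\tan\theta}z)$ is bounded. Theorem~\ref{main} follows by applying Theorem~\ref{horo} to the eight points $r_{k\pi/4}z$, where $z$ is a lift of $\omega$.

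\subsection{Period coordinates and the cocycle}
The cone $\R_+X$ has period coordinates $(x,y)\in V\times V$, where $V$ is a real subspace of relative cohomology. Let $\dim V=d+1$. Let $\bar V=V/R$ be the image of $V$ in absolute cohomology, which is symplectic. The tautological plane is $E_z=\operatorname{span}(x,y)$, and $E_z^\perp\subset V$ is its symplectic complement.

The norm of \cite{AGY} is $\|v\|_z=\sup|v(\beta)|/\operatorname{length}(\beta)$, the supremum being over saddle connections $\beta$. It induces a distance $\dist$ on the cone, for which $g\in G$ is $\|g\|^2$-Lipschitz. We write $\|v\|_{gz}$ for the norm of the parallel transport of $v$ to $gz$. It is within a factor $\|g\|$ of $\|v\|_z$.

Up to sign, the intersection number $\langle v,y\rangle$ is the mean of $v$ per unit length over long horizontal segments. Straightening these to chains of saddle connections gives $|\langle v,y\rangle|\le\|v\|_z$, and likewise for $x$. So the projection $V\to E_z^\perp$ along $E_z$ has norm at most $3$.

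Call a positive function $F$ \emph{moderate} if $F(gz)\le CF(z)$, with $C$ uniform for $g$ in compact sets. We use the following known results.

\smallskip\noindent\textbf{(F1) Spectral gap} \cite{AG}, \cite[Appendix B]{AGY}. There is $\kappa\in(0,1)$ such that
\[
|\nu(v\circ g\cdot w)-\nu(v)\nu(w)|\le C\|g\|^{-\kappa}\mc S(v)\mc S(w),
\]
where $\mc S(v)=\|v\|_2+\|\partial_\theta v\|_2$ and $\partial_\theta$ is the derivative along rotations.

\smallskip\noindent\textbf{(F2) Recurrence} \cite{EMa,At}, in the form of \cite[\S6]{AG}. There is a continuous, proper, moderate function $u\ge1$ on $X$ with
\[
\int_0^1u(g_th_sz)\,ds\le Ce^{-t/2}u(z)+C\qquad(t\ge0).
\]

\noindent\textbf{(F3) Hyperbolicity} \cite{Fo}, \cite[\S4]{AG}. For $t\ge0$, let $e^tN_t(z)$ be the larger of the norms of the transport $E^\perp_z\to E^\perp_{g_tz}$ and of its inverse. For each compact set $\mc K$ there are $C,c>0$ with
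\[
N_t(z)\le C\exp\big(-c\,|\{t'\in[0,t]:g_{t'}z\in\mc K\}|\big).
\]

\noindent\textbf{(F4) Algebraic hull.} The space $V$ is defined over a totally real number field. Let $V^\iota$ be its Galois conjugates, with $V^1=V$. The flat bundles $\bar V^\iota$ are pairwise non-isomorphic, also on finite covers \cite{Wr,Fi1}, and have no zero Lyapunov exponents \cite{Fi2}. The Zariski closure of the monodromy on $V^\iota$ is $\mathbf G^\iota=\mathrm{Sp}(\bar V^\iota)\ltimes\mathrm{Hom}(\bar V^\iota,R^\iota)$. The algebraic hull of the $G$-cocycle on relative cohomology is the stabilizer of $E_z$ in the Zariski closure of the monodromy \cite[Theorems 1.1 and 1.2]{EFW}.

\smallskip
The abstract direct sum $\mathbb V=\bigoplus_\iota V^\iota$ contains a monodromy invariant lattice. By Goursat's lemma, the Zariski closure of its monodromy maps onto $\prod\mathrm{Sp}(\bar V^\iota)$. The modules $\mathrm{Hom}(\bar V^\iota,R^\iota)$ have no common constituents, so this closure is all of $\mathbf G=\prod\mathbf G^\iota$. The algebraic hull on $\mathbb V$ is therefore the stabilizer $\mathbf A_z$ of $E_z$ in $\mathbf G$. This group is connected and perfect. Its simple factors are the symplectic groups of $E_z$, of $E_z^\perp/R$ if this is nonzero, and of $\bar V^\iota$ for $\iota\ne1$.

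\subsection{Walks along horocycles}
Let $\tau=\frac12\log2$. Given $z_0\in X$ and digits $b_k\in\{0,1\}$, put
\begin{equation}\label{walk}
z_{k+1}=g_\tau h_{b_k/2}z_k,\qquad s_k=\sum_{j\ge0}2^{-j-1}b_{k+j},\qquad\hat z_k=h_{s_k}z_k .
\end{equation}
Then $\hat z_{k+1}=g_\tau\hat z_k$. This coding is also used in \cite{So}. Let $\mc PF(z)=\frac12F(g_\tau z)+\frac12F(g_\tau h_{1/2}z)$.

We write $\HH$ for entropy and $\II$ for mutual information. A \emph{walk} is a stationary process $(z_k,b_k)_{k\in\Z}$ satisfying \eqref{walk}. Let $\mc G_k$ be generated by $(z_j)_{j\le k}$ and $(b_j)_{j<k}$. The \emph{defect} of the walk is $\Delta=\log2-\HH(b_0\mid\mc G_0)$, and we put $\gamma=1-\Delta/\log2$. For an ergodic walk, the chain rule and the ergodic theorem give
\begin{equation}\label{smb}
-\tfrac1n\log\PP(b_0,\dots,b_{n-1}\mid\mc G_0)\to\gamma\log2\quad\text{almost surely and in }L^1 .
\end{equation}
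A walk is \emph{$\eta$-good} if it is ergodic, $z_0$ is almost surely generic, and $\Delta\le\eta$. The next lemma is a variant of \cite[Theorem 3.1]{So}.

\begin{lemma}\label{near}
Let $\e>0$, and let $F\subset X$ be closed, with $\nu(F)$ small enough in terms of $\e$. Then there is $\eta>0$ such that $\frac1\tau\int_0^\tau\PP(g_t\hat z_0\in F)\,dt<\e$ for all $\eta$-good walks.
\end{lemma}

\begin{proof}
The set $\pi(F)$ is closed and has measure at most $C\nu(F)$. Choose a continuous compactly supported $f:\mc M\to[0,1]$ that vanishes on it, with $\nu_{\mc M}(f)>1-\e/2$. By \cite[Theorem 1.1]{A+} there is $\delta<1$ such that, for every generic $z$, the set of $s$ with $\lim\frac1TS_Tf(h_sz)\le1-\e$ has dimension at most $\delta$. If a good walk violates the conclusion, then $s_0$ almost surely lies in this set for $z=z_0$. By \eqref{smb} and the mass distribution principle, $\gamma\le\delta$. This is impossible for small $\eta$.
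\end{proof}

\section{The Contraction Hypothesis with a Uniform Rate}\label{sec:height}

We need height functions like those of \cite[Proposition 2.13]{EMM}, with a contraction rate independent of the submanifold.

\begin{proposition}\label{height}
There is $\eta_1>0$ such that every special set $\mc N$ admits a continuous moderate function $u_{\mc N}:X\to[1,\infty]$ that is infinite exactly on $\mc N$, tends to infinity at infinity, and satisfies
\[
\mc Pu_{\mc N}\le e^{-\eta_1}u_{\mc N}+C_{\mc N}.
\]
\end{proposition}

\begin{proof}
Let $\mc A_tF(z)=\int_0^1F(g_th_sz)\,ds$ for $t\in\tau\mathbb N$. For moderate $F$, we have $\mc P^nF\asymp\mc A_{n\tau}F$. If also $\mc P^nF\le e^{-cn}F+C$, then $\tilde F=\sum_{k<n}e^{ck}\mc P^kF\asymp F$ satisfies $\mc P\tilde F\le e^{-c}\tilde F+C'$.

Apply this to $u$. We obtain a compact set $\mc K$ with $\mc P\tilde u\le e^{-c+C1_{\mc K}}\tilde u$. For fair independent digits, the number $n_{\mc K}$ of $k<n$ with $z_k\in\mc K$ thus satisfies $\EE e^{-Cn_{\mc K}}\le e^{-cn}\tilde u(z_0)$. By (F3), there is $q\ge1$ with
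\begin{equation}\label{Nmoment}
\int_0^1N_t(h_sz)^q\,ds\le Ce^{-ct}u(z).
\end{equation}

Let $\rho=\min\{1,\dist(\cdot,\R_+\mc N)\}$ and $F=\rho^{-1/24}u^{1/3}$. Let $J\ge1$ bound the number of branches of $\mc N$ at a point. It suffices to prove
\begin{equation}\label{contract}
\mc A_tF\le CJe^{-ct}F+C_{t,\mc N}
\end{equation}
with $C,c$ independent of $t$ and $\mc N$. Indeed, we can then take $u_{\mc N}=\tilde F$, with $n$ large and rate $\eta_1=c\tau/2$.

If $u(z)>e^{t/2}$, then (F2) and the bound $\rho(g_th_sz)\ge ce^{-2t}\rho(z)$ give $\mc A_tF(z)\le Ce^{t/12-t/6}F(z)$.

The set $\{u\le e^{t/2}\}$ is compact, and $\mc A_tF$ is bounded on it away from $\mc N$. It remains to treat its points $z=(x,y)$ in an arbitrarily small neighborhood of a point $z'\in\mc N$. Let $V_j\subsetneq V$ be the subspaces defining the branches at $z'$. Each contains $E_{z'}$. Choose linear forms $\zeta_j$ that vanish on $V_j$, have norm one at $z'$, and satisfy $|\zeta_j(x)|+|\zeta_j(y)|\ge c\rho(z)$. Since $\zeta_j$ vanishes on $E_{z'}$, its norm at $g_th_sz'$ is at most $Ce^tN_t(h_sz')$. The real part of $g_th_sz$ is $e^t(x+sy)$. If the neighborhood is small enough, we conclude that
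\[
\rho(g_th_sz)\ge c\,\min_j\frac{|\zeta_j(x)+s\zeta_j(y)|}{N_t(h_sz')}\qquad(0\le s\le1).
\]
Now $\int_0^1|\zeta_j(x)+s\zeta_j(y)|^{-1/8}ds\le C\rho(z)^{-1/8}$ and $\mc A_tu(z)\le C$. H\"older's inequality with three equal exponents and \eqref{Nmoment} give
\[
\mc A_tF(z)\le CJ\rho(z)^{-1/24}\big(e^{-ct}u(z)\big)^{1/(24q)},
\]
which proves \eqref{contract}.
\end{proof}

\section{Exponential Integrals for the Affine Measure}\label{sec:conc}

In this section $\vp$ is a Lipschitz function on $X$ with $\osc\vp\le\kappa/2$. Put
\[
W_T=e^{S_T\vp},\qquad A_T=\nu(W_T),\qquad Z_T(z)=Z^\vp_T(z)=\int_0^1W_T(h_sz)\,ds .
\]
Constants may depend on a bound for the Lipschitz constant of $\vp$, but not on $T$. We will often use the distortion estimates
\begin{equation}\label{distort}
|S_T\vp(z')-S_T\vp(z)|\le
\begin{cases}
C|r|&\text{if }z'=\check h_rz,\\
|t|\osc\vp&\text{if }z'=g_tz,\\
C&\text{if }\dist(z,z')\le Ce^{-2T}.
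\end{cases}
\end{equation}

\subsection{Concentration}

\begin{proposition}\label{conc}
We have $\|Z_T\|_2\le CA_T$, and $\Lambda(\vp)=\lim\frac1T\log A_T$ exists. For each bounded interval $J$ and each $\e>0$, the $\nu$-measure of
\[
\Big\{z:\Big|\log\int_JW_T(h_sz)\,ds-T\Lambda(\vp)\Big|>\e T\Big\}
\]
decays exponentially in $T$.
\end{proposition}

\begin{proof}
For $0<\rho\le1$, rescale a fixed smooth probability density to a density $\chi_\rho$ on $[-\rho,\rho]$. Let
\[
F_\rho(z)=\iiint W_T(\check h_rg_ah_sz)\,\chi_\rho(r)\chi_\rho(a)\chi_\rho(s)\,dr\,da\,ds .
\]
Using \eqref{distort} and differentiating the kernel, we find
\begin{equation}\label{smooth}
F_\rho=e^{O(\rho)}\int W_T\circ h_s\,\chi_\rho(s)\,ds,\qquad\nu(F_\rho)=A_T,\qquad\mc S(F_\rho)\le C\rho^{-4}\|Z_T\|_2 .
\end{equation}
For $t\ge1$, let $M^-$ and $M^+$ be the averages of $F_1\circ h_s$ over $[1,e^{2t}-1]$ and $[-1,e^{2t}+1]$. Since $g_th_s=h_{e^{2t}s}g_t$, \eqref{distort} and \eqref{smooth} give
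\[
ce^{-\kappa t/2}M^-(g_tz)\le Z_T(z)\le Ce^{\kappa t/2}M^+(g_tz).
\]
By (F1), $\|M^\pm-A_T\|_2\le Ce^{-\kappa t}\|Z_T\|_2$. Hence $\|Z_T\|_2\le Ce^{\kappa t/2}A_T+Ce^{-\kappa t/2}\|Z_T\|_2$. A large fixed $t$ gives the first assertion.

Next, $A_{T'+T}=\int W_{T'}(g_{-T'}gz)W_T(gz)\,d\nu(z)$ for every $g\in G$. Take $g=(1-rs)^{-1/2}\left(\begin{smallmatrix}1&s\\r&1\end{smallmatrix}\right)$ with $r,s\in[0,\frac12]$. Then $gh_{-s}$ is lower triangular and $g\check h_{-r}$ is upper triangular. So the integrand is comparable to $W_{T'}(g_{-T'}\check h_rz)W_T(h_sz)$. Average over $r,s$, and apply Cauchy--Schwarz together with the first assertion and its time reversal. This gives $A_{T'+T}\le CA_{T'}A_T$, so $\Lambda(\vp)$ exists.

Markov's inequality bounds the upper tail of $Z_T$. Chebyshev's inequality for $M^-$ gives $\nu\{Z_T<ce^{-\kappa t/2}A_T\}\le Ce^{-2\kappa t}$, and we take $t=\e T$. This settles the case $J=[0,1]$. For $J=s'+[0,e^{-2a}]$, the integral is comparable to $Z_T(g_ah_{s'}z)$, and $\nu$ is invariant.
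\end{proof}

\subsection{The expansion at zero}

\begin{proposition}\label{expansion}
If $f$ is bounded and Lipschitz with $\nu(f)=0$, then, as $\lambda\downarrow0$,
\[
\Lambda(\lambda f)=\tfrac12\sigma^2(f)\lambda^2+O(\lambda^3\log^2\lambda).
\]
\end{proposition}

\begin{proof}
Let $\vp=\lambda f$. For $0\le\ell\le T$, define a probability average by
\[
\langle\psi\rangle_\ell=A_{T-\ell}^{-1}\,\nu(\psi\cdot W_{T-\ell}\circ g_\ell).
\]
Let $\|\psi\|_{\rm Lip}$ be the sum of the supremum norm and the Lipschitz constant. By \eqref{smooth} and invariance of $\nu$, replacing $W_{T-\ell}$ by its smoothing $F_\rho$ changes $\langle\psi\rangle_\ell$ by $O(\rho\|\psi\|_{\rm Lip})$. Take $\rho=e^{-\kappa\ell/5}$. Then (F1) and Proposition~\ref{conc} give
\[
\langle\psi\rangle_\ell=\nu(\psi)+O(e^{-\kappa\ell/5}\|\psi\|_{\rm Lip}).
\]

Set $\ell=10\kappa^{-1}\log(1/\lambda)$ and $\ell'=15\ell/\kappa$, and let $T\ge\ell'$. Then $\langle f\rangle_\ell=O(\lambda^2)$. The densities defining $\langle\cdot\rangle_\ell$ and $\langle\cdot\rangle_{\ell'}$ have ratio $1+O(\lambda\ell)$, and $\|fS_\ell f\|_{\rm Lip}\le Ce^{2\ell}$. Therefore
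\[
\langle fS_\ell f\rangle_\ell=\langle fS_\ell f\rangle_{\ell'}+O(\lambda\ell^2)=\tfrac12\sigma^2(f)+O(\lambda\ell^2).
\]
Finally, invariance of $\nu$ gives
\[
\frac d{dT}\log A_T=\lambda\langle f\rangle_0=\lambda\frac{\langle fe^{\lambda S_\ell f}\rangle_\ell}{\langle e^{\lambda S_\ell f}\rangle_\ell}=\tfrac12\sigma^2(f)\lambda^2+O(\lambda^3\ell^2).\qedhere
\]
\end{proof}

\section{Growth of Integer Tensors}\label{sec:tensor}

Let $\fg=\bigoplus\fg^\iota\subset\operatorname{End}(\mathbb V)$ be the Lie algebra of $\mathbf G$. The elements preserving the lattice of $\mathbb V$ form a lattice $\fg_\Z$. Give the flat bundle $\mc W=\bigwedge^*\fg$ the induced norms and the lattice $\mc W_\Z=\bigwedge^*\fg_\Z$.

\begin{proposition}\label{tensor}
If $\eta$ is small enough, then each $\eta$-good walk admits $\e_1>0$ with the following property. Almost surely, for all large $n$, every $v\in\mc W_\Z$ with $\|v\|_{z_0}\le e^{\e_1n}$ and $\|v\|_{z_n}\le e^{\e_1n}$ is fixed by $\mathbf G$.
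\end{proposition}

Let $\mc F_z\subset\mc W_z$ be the space of vectors fixed by $\mathbf A_z$. The group $\mathbf G$ acts transitively on the symplectic planes in $V$, so it canonically identifies all the spaces $\mc F_z$. Thus $\mc F$ is a continuous $G$-invariant subbundle with a continuous $G$-invariant norm $|\cdot|$. Write $v_\perp$ for the image of $v$ in $\mc W/\mc F$.

\subsection{Expansion on the quotient}

\begin{lemma}\label{expand}
The bundle $\mc W/\mc F$ has a positive Lyapunov exponent for $\nu$. Let $\chi$ be the smallest positive one. Then, for $\nu$-almost every $z$, as $T\to\infty$,
\[
\psi_T(z):=\max_{w\in(\mc W/\mc F)_z,\ \|w\|_z=1}\int_{-2}^2\Big(\chi-\frac1T\log\|w\|_{g_Th_sz}\Big)^+ds\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We first show that every nonzero measurable $G$-invariant subbundle of $\mc W/\mc F$ has a positive exponent. By (F4), it corresponds to an $\mathbf A_z$-submodule, which we may take to be irreducible. The unipotent radical then acts trivially. The module is nontrivial, because a perfect group has no fixed vectors in the quotient by its fixed space. The exponents are the eigenvalues of the Lyapunov element, which lies in a split Cartan subalgebra of the semisimple quotient. By (F4), this element has a nonzero component in each simple factor. So its eigenvalues on the module are not all zero, and they sum to zero.

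Call $w$ \emph{slow at} $z$ if $\limsup\frac1t\log\|w\|_{g_tz}\le0$. Slow vectors form a subspace, and transport by lower triangular matrices preserves slowness. Let
\[
\beta(z)=\sup_{\|w\|_z=1}|\{s\in[0,1]:w\text{ is slow at }h_sz\}| .
\]
The supremum is attained, by upper semicontinuity. We claim that $\beta=0$ almost everywhere.

Suppose not, and run the walk with $z_0$ of law $\nu$ and fair independent digits. By the Lebesgue density theorem, $\beta(z_n)\to1$ with positive probability. By stationarity, $\nu\{\beta=1\}>0$. For an interval $J$, let $\mc V_J(z)$ be the space of vectors that are slow at $h_sz$ for almost all $s\in J$. The law of $\dim\mc V_J$ is the same for all bounded $J$, because $\nu$ is invariant under $g_t$ and $h_s$. Since $\mc V_J$ decreases as $J$ grows, $\mc V_\R=\mc V_{[0,1]}$ almost everywhere. But $\mc V_\R(z)$ consists of the vectors that are slow at $gz$ for almost every $g\in G$. It is therefore a nonzero $G$-invariant subbundle without positive exponents. This contradiction proves the claim.

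Now fix a typical $z$, and let unit vectors $w_T$ converge to $w$ along a sequence $T\to\infty$. For almost every $s$, the point $h_sz$ is Oseledets regular and $w$ is not slow there. Hence $\liminf\frac1T\log\|w_T\|_{g_Th_sz}\ge\chi$. Bounded convergence finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{tensor}}
The functions $\psi_T$, $T\ge1$, are continuous and uniformly bounded. Let $w\ne0$ lie in $\mc W/\mc F$ over $z_0$. For each $t\in[0,\tau]$, the mean of $\log(\|w\|_{z_m}/\|w\|_{z_0})$ over all $2^m$ words is at least
\[
m\tau\big(\chi-\psi_{m\tau}(g_t\hat z_0)\big)-C .
\]
Fix $m$ large, and apply Lemmas~\ref{expand} and~\ref{near} to $\{\psi_{m\tau}\ge\chi/8\}$. For small $\eta$, the displayed quantity, averaged over $t$, has expectation at least $m\tau\chi/2$. By Pinsker's inequality, the law of $(b_0,\dots,b_{m-1})$ given $\mc G_0$ is on average within $\sqrt{m\eta}$ of uniform in total variation. So, for small $\eta$, the bounded stationary sequence
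\[
\phi_k=\min_{w\ne0}\EE\Big(\log\frac{\|w\|_{z_{k+m}}}{\|w\|_{z_k}}\Bigm|\mc G_k\Big)
\]
has positive mean, say $4am$.

Let $D(z)\ge1$ be the least number that bounds the ratios of $|\cdot|$ and $\|\cdot\|_z$ on $\mc F_z$, and also the reciprocal of the shortest length in $\mc W_\Z\setminus\{0\}$. The stationary sequence $\log D(z_k)$ has bounded increments, so it is almost surely $o(|k|)$. Fix a small $\e_1<a/4$. Almost surely, for all large $n$ and all $j\ge0$,
\[
D(z_{-j})\le e^{\e_1(j+n)/4},\qquad\sum_{k=-j}^{n-1}\phi_k\ge3am(j+n).
\]

For a $\mc G_{-j}$-measurable vector $w\ne0$, apply Azuma's inequality on each residue class modulo $m$. Outside an event of probability $me^{-c(j+n)}$, where $c$ does not depend on $\e_1$,
\[
\sum_{k=-j}^{n-1}\Big(\log\frac{\|w\|_{z_{k+m}}}{\|w\|_{z_k}}-\phi_k\Big)\ge-am(j+n).
\]
The logarithms sum to $m\log(\|w\|_{z_n}/\|w\|_{z_{-j}})+O(m^2)$. When the bound on $D$ holds, at most $e^{C\e_1(j+n)}$ lattice vectors have norm at most $e^{2\e_1(j+n)}$ at $z_{-j}$. Choose $\e_1$ with $C\e_1<c$. A union bound and the Borel--Cantelli lemma show that almost surely, for all large $n$, all $j\ge0$ and all $v\in\mc W_\Z$,
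\begin{equation}\label{back}
\|v\|_{z_{-j}}\le e^{2\e_1(j+n)}\ \Longrightarrow\ \|v_\perp\|_{z_{-j}}\le e^{-a(j+n)}\|v_\perp\|_{z_n}.
\end{equation}

Let $v$ be as in the proposition, and let $v_j\in\mc F$ be a nearest vector to $v$ for the norm at $z_{-j}$. The hypothesis of \eqref{back} holds for $j=0$. Suppose it holds for all $i\le j$. Then for these $i$,
\[
\|v_\perp\|_{z_{-i}}\le e^{-3\e_1(i+n)},\qquad|v_{i+1}-v_i|\le CD(z_{-i})e^{-3\e_1(i+n)}.
\]
Summing gives $|v_{j+1}|\le3e^{5\e_1n/4}$. Hence $\|v\|_{z_{-j-1}}\le3D(z_{-j-1})e^{5\e_1n/4}+C$, and the hypothesis holds for $j+1$ if $n$ is large. By induction, as $j\to\infty$, $|v_j|$ stays bounded and $\|v_\perp\|_{z_{-j}}\to0$.

By Poincar\'e recurrence, $z_{-j}\to z_0$ along a subsequence. Along it, the transports of $v$ are bounded lattice vectors, so they take finitely many values. Thus some monodromy translate of $v$ lies in $\mc F_{z_0}$. The orbit $Gz_0$ is dense and $|\cdot|$ is invariant. The same finiteness argument therefore shows that $\mc F_z$ contains a translate of $v$ for every $z$.

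By Baire's theorem, a single translate $v'$ lies in $\mc F_z$ for all $z$ in an open subset of a chart. The corresponding planes $E_z$ fill an open subset of the Grassmannian. For one such $z$, we thus have $\mathbf gv'\in\mc F_z$ for all $\mathbf g\in\mathbf G$ near the identity, and hence for all $\mathbf g\in\mathbf G$. So $v'$ is fixed by the normal closure of $\mathbf A_z$, which is $\mathbf G$. In particular $v=v'$. \qed

\section{Dimension of Walks with Small Defect}\label{sec:dim}

The goal of this section is the following result.

\begin{theorem}\label{rigid}
There is $\eta_0>0$ such that, for every $\eta_0$-good walk and every Lipschitz $\vp$ with $\osc\vp\le\kappa/2$, we have $\frac1T\log Z_T^\vp(z_0)\to\Lambda(\vp)$ in probability.
\end{theorem}

Fix an $\eta_0$-good walk. The finitely many smallness conditions imposed on $\eta_0$ will depend only on $X$. Other constants may depend on the walk.

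Take small concentric balls $Q\Subset Q'$, relatively compact in a period chart of the cone and centered in the support of the law of $\hat z_0$. Countably many such $Q$ cover this support. It is therefore enough to work with $\PP_Q=\PP(\,\cdot\mid\hat z_0\in Q)$. We use fixed Euclidean norms in the chart. Write $\hat z_0=(x,y)$ and $E=E_{\hat z_0}$. The lines $[x]$ and $[y]$ lie in two disjoint closed balls in an affine chart $\R^d$ of the projective space of $V$.

A \emph{cell of level $K$} in a Grassmannian of $V$ is a dyadic cube of side $2^{-K}$ in a fixed finite atlas. We denote by $x^K,y^K,E^K,\dots$ the cells containing $[x],[y],[E],\dots$. We record one geometric fact.

\smallskip\noindent$(*)$ The arc $h_{[0,1]}z_0$ meets $Q$ in boundedly many segments. On each of them, $y$ and $E$ are constant, and both $[x]$ and its image $[\bar x]$ in $\bar V$ are bi-Lipschitz functions of the parameter.

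\subsection{Independence of the past and the future}
Let $t_n\in\tau\Z$, $n\in\Z$, be the successive times with $g_{t_n}\hat z_0\in Q$, where $t_0=0$. Let $\Gamma_n\in\mathbf G$ be the monodromy along the orbit, so that $g_{t_n}\hat z_0=(e^{t_n}\Gamma_nx,e^{-t_n}\Gamma_ny)$.

Under $\PP_Q$, the process $M_n=\Gamma_{n+1}\Gamma_n^{-1}$ is stationary and ergodic. We have $\|M_0^{\pm1}\|\le e^{Ct_1}$, so given $t_1$ the lattice automorphism $M_0$ has at most $e^{Ct_1}$ values. By Kac's lemma, $\log\|M_0^{\pm1}\|$ is integrable and $\HH(M_0)<\infty$. Let $\mc B$ be the $\sigma$-algebra generated by $(M_n)_{n\ge0}$.

\begin{lemma}\label{indep}
Up to errors $Ce^{-cn}$, the matrix $\Gamma_n$ determines $[x]$, its action $\bar\Gamma_n$ on $\bar V$ determines $[\bar x]$, and $\Gamma_{-n}$ determines $[y]$. Moreover, $\II(y^K;\mc B)=o(K)$.
\end{lemma}

\begin{proof}
By (F3), $e^{-t_n}\Gamma_n^{-1}|_V$ is within $Ce^{-cn}$ of a rank one map with image $\R x$ and norm comparable to $1$. The same argument applies on $\bar V$ and in negative time. For $n=\lceil CK\rceil$, it follows that
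\[
\II(y^K;\mc B)\le\HH(M_{-n},\dots,M_{-1})-\HH(M_{-n},\dots,M_{-1}\mid\mc B)+O(1).
\]
Both entropies equal $n$ times the entropy rate, up to $o(n)$.
\end{proof}

In particular, $[x]$ is $\mc B$-measurable. Let $y_0,y_1,\dots$ be copies of $y$ that are conditionally independent given $\mc B$. For any fixed finite tuple $Y$ of these copies,
\begin{equation}\label{tuple}
\II(Y^K;\mc B)\le\sum_i\II(y_i^K;\mc B)=o(K).
\end{equation}

\subsection{A closing lemma}

\begin{proposition}\label{span}
Almost surely, the vectors $y_0,y_1,\dots$ span $V$.
\end{proposition}

\begin{proof}
Their span $L$ is the smallest $\mc B$-measurable subspace that almost surely contains $y$. Let $L_n$ be its shift by $n$ returns. The subspace $M_0^{-1}L_1$ is $\mc B$-measurable and contains $y$, so it contains $L$. By ergodicity, $\dim L$ is constant and $L_n=\Gamma_nL$. Suppose that $L\ne V$.

\emph{Step 1: $\HH(L^K)=o(K)$.} Given $\beta>0$, choose a tuple $Y$ and $\rho>0$ so that, with probability at least $1-\beta$, some $\dim L$ members of $Y$ have wedge product of norm at least $\rho$. On this event, $Y^K$ determines $L^K$ up to boundedly many choices. By \eqref{tuple},
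\[
\HH(L^K)\le\II(Y^K;\mc B)+\HH(L^K\mid Y^K)\le o(K)+C\beta K .
\]

\emph{Step 2: approximate stabilizers.} Let $D=\dim\fg$. Choose an integer $a\ge1$ such that $\|\Gamma_n^{\pm1}\|\le e^{an}$ with probability tending to one. With $\e_1$ from Proposition~\ref{tensor} and an integer $m\to\infty$, set
\[
l=\lceil2D/\e_1\rceil,\qquad m_j=(1+2al)^jm\quad(0\le j\le4D),\qquad K=2Dm_{4D}.
\]
For an endomorphism $\xi$ of $\mathbb V$ preserving $V$, let $\partial_L\xi:L\to V/L$ be the induced map. Define the increasing sequence of subspaces
\[
\fs_j(L)=\operatorname{span}_\R\{\xi\in\fg_\Z:\|\xi\|\le e^{m_j},\ \|\partial_L\xi\|\le e^{m_j-K}\}.
\]
Choose a basis of $\fs_j(L)$ among these generators. Its wedge product is a nonzero lattice vector. Cramer's rule therefore gives $\|\partial_L\xi\|\le Ce^{Dm_j-K}\|\xi\|$ for all $\xi\in\fs_j(L)$. On the other hand, $\fg^1y=V$, uniformly on $Q$. So some unit vector $\xi\in\fg^1$ has $\|\partial_L\xi\|\ge c$. For large $m$, we conclude that
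\begin{equation}\label{notall}
\fg^1\not\subset\fs_j(L)\quad\text{for all }j .
\end{equation}

\emph{Step 3: with probability tending to one, $\fs_0(L)$ acts nontrivially on $\bar V$.} Let $n=\lfloor m/(3a)\rfloor$. By Step 1, there is an event of probability $1-o(1)$ on which $\|\Gamma_n^{\pm1}\|\le e^{m/3}$ and the pair $(L^{3K},L_n^{3K})$ takes only $e^{o(m)}$ values. Restrict to this event.

Consider those values of the pair that occur with only one value of $\bar\Gamma_n$. By Lemma~\ref{indep} and $(*)$, given $\mc G_0$ they confine $s_0$ to $e^{o(m)}$ intervals of length $Ce^{-cn}$. By \eqref{smb}, and since $\gamma>0$, their total probability is $o(1)$.

For every remaining sample, there is another sample with the same pair whose monodromy $\Gamma'$ satisfies $\bar\Gamma'\ne\bar\Gamma_n$. Let $\Theta=\Gamma'^{-1}\Gamma_n$. Then
\[
\|\Theta^{\pm1}\|\le e^{2m/3},\qquad\|\partial_L\Theta^{\pm1}\|\le Ce^{2m/3}2^{-3K}.
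\]
The element $\xi=\Theta-\Theta^{-1}$ kills each $R^\iota$ and is infinitesimally symplectic. It thus lies in $\fg_\Z$, and hence in $\fs_0(L)$. If it acted trivially on $\bar V$, then $\bar\Theta$ would be a nontrivial involution. This is impossible, since an integer matrix congruent to the identity modulo $3$ cannot have eigenvalue $-1$.

\emph{Step 4: some $\fs_j(L)$ is an ideal.} The chain $\fs_j(L)$ has at most $D$ strict inclusions. So there is $j<4D$ with $\PP_Q(\fs_j(L)\ne\fs_{j+1}(L))\le\frac14$. Now let $n=lm_j$. With probability at least $\frac12-o(1)$, we have $\|\Gamma_n^{\pm1}\|\le e^{an}$, and $\fs_j=\fs_{j+1}$ at both $L$ and $L_n$.

Since $m_j+2an=m_{j+1}$, conjugation by $\Gamma_n$ then maps $\fs_j(L)$ into $\fs_{j+1}(L_n)=\fs_j(L_n)$. By symmetry it is onto. So it maps a primitive lattice vector in the top exterior power of $\fs_j(L)$ to such a vector for $\fs_j(L_n)$. Both have norm at most $Ce^{Dm_j}\le Ce^{\e_1n/2}$, and $n$ returns take at least $n$ steps. By Proposition~\ref{tensor}, $\fs_j(L)$ is an ideal of $\fg$ with probability at least $\frac12-o(1)$.

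An ideal acting nontrivially on $\bar V$ meets $\fg^1$ in an ideal that maps onto $\mathfrak{sp}(\bar V)$. It therefore contains $\mathrm{Hom}(\bar V,R)$, and so all of $\fg^1$. Steps 3 and 4 thus contradict \eqref{notall}.
\end{proof}

\subsection{The dimensions of the real and imaginary parts}
Say that $[x]$ \emph{has dimension at least $s$} if $\PP_Q(x^K\in\mc C_K)\to0$ whenever $s'<s$ and each $\mc C_K$ is a family of at most $2^{s'K}$ cells of level $K$. We use the same terminology for $[y]$.

\begin{lemma}\label{dimx}
The line $[x]$ has dimension at least $d\gamma$.
\end{lemma}

\begin{proof}
Suppose that $\PP_Q(x^K\in\mc C_K)$ is bounded below along a subsequence. By Proposition~\ref{span} and exchangeability of the $y_i$, there is $\rho>0$ such that the event
\[
x^K\in\mc C_K,\qquad|\det(y_0,\dots,y_d)|\ge\rho,\qquad[x]=\Big[y_0+\sum_{i=1}^da_iy_i\Big]\text{ with all }|a_i|\le1
\]
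also has probability bounded below. Let $\HH'$ and $\II'$ refer to the law conditioned on this event, and let $Y=(y_0,\dots,y_d)$. Conditioning on the indicator of an event increases mutual information by at most $\log2$. So \eqref{tuple} gives $\II'(x^K;Y^K)=o(K)$.

Let $E_i=\operatorname{span}(x,y_i)$, and let $a_i^K$ be the dyadic interval of level $K$ containing $a_i$. Given $Y^K$, the variables $x^K$ and $(a_j^K)_j$ determine each other up to boundedly many choices. So do $E_i^K$ and $(a_j^K)_{j\ne i}$. By the chain rule,
\begin{align*}
\log|\mc C_K|\ge\HH'(x^K\mid Y^K)&\ge\sum_{i=1}^d\HH'\big(a_i^K\mid(a_j^K)_{j\ne i},Y^K\big)-O(1)\\
&=\sum_{i=1}^d\big(\HH'(x^K\mid Y^K)-\HH'(E_i^K\mid Y^K)\big)-O(1).
\end{align*}
The $i$-th term of the last sum is at least
\[
\HH'(x^K\mid y_i^K)-\II'(x^K;Y^K)-\HH'(E_i^K\mid y_i^K)=\HH'(x^K\mid E_i^K,y_i^K)-o(K).
\]
Before conditioning, $([x],[y_i])$ has the law of $([x],[y])$. After conditioning, it therefore has the law of $([x],[y])$ under some probability $\PP''\le C\PP$ carried by $\{\hat z_0\in Q\}$. By $(*)$ and \eqref{smb},
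\begin{align*}
\HH''(x^K\mid E^K,y^K)&\ge\HH''(b_0,\dots,b_{K-1}\mid\mc G_0)-O(1)\\
&\ge\EE''\big[-\log\PP(b_0,\dots,b_{K-1}\mid\mc G_0)\big]-O(1)=\gamma K\log2-o(K).
\end{align*}
The second inequality holds because $\PP''$ has relative entropy at most $\log C$. Hence $|\mc C_K|\ge2^{d\gamma K-o(K)}$.
\end{proof}

\begin{lemma}\label{dimy}
If $\eta_0$ is small enough and $|\mc C_K|\le2^{(d-1/2)K}$, then both $\PP_Q(x^K\in\mc C_K)$ and $\PP_Q(y^K\in\mc C_K)$ tend to zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{near}, the geodesic through $\hat z_0$ spends more than half of its time in a compact set depending only on $X$. By (F3), there is $\beta\in(0,1)$, also depending only on $X$, such that almost surely $N_t(g_{-t}\hat z_0)\le e^{-\beta t}$ for large $t$. Take $\eta_0$ so small that $d\gamma>d-\beta/10$. Lemma~\ref{dimx} gives the assertion for $x$.

Suppose that $\PP_Q(y^K\in\mc C_K)$ is bounded below along a subsequence. By the mean ergodic theorem, there is an integer $k\in[2K/\beta,5K/\beta]$ for which the event
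\[
\hat z_0\in Q,\qquad y^K\in\mc C_K,\qquad\hat z_{-k}\in Q,\qquad N_{k\tau}(\hat z_{-k})\le2^{-K}
\]
has probability bounded below. On this event write $\hat z_{-k}=(x',y')$. For a small fixed $r$, consider the box
\[
\{((1+a)x'+v,\ y'+w):|a|\le r,\ \|v\|\le r2^{-k},\ \|w\|\le r\}.
\]
The map $g_{k\tau}$ is linear in period coordinates. It sends the displacement $(ax'+v,w)$ to one of the form $(O(r),\ O(r)y+O(r2^{-K}))$. By uniqueness of path lifting, it maps the box into the part of $Q'$ where the imaginary part is projectively within $C2^{-K}$ of $\bigcup\mc C_K$. That part has volume at most $C2^{-K/2}$.

Since $g_{k\tau}$ preserves volume, the union of all the boxes has volume at most $C2^{-K/2}$. So on our event, $[x']$ lies in one of at most $C2^{dk-K/2}\le C2^{(d-\beta/10)k}$ cells of level $k$. By stationarity, this contradicts Lemma~\ref{dimx}.
\end{proof}

\subsection{The tautological plane has full dimension}

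\begin{lemma}\label{lines}
Let $d\ge2$. Let $\mu_1,\mu_2$ be measures with bounded densities on two fixed disjoint closed balls in $\R^d$. Suppose that they give mass at most $r^{d-1/2}$ to every ball of radius $r$. Then, for each Borel set $B$ of lines, of invariant measure $|B|$,
\[
(\mu_1\times\mu_2)\{\text{pairs spanning a line in }B\}\le C|B|^{1/5}.
\]
The constant depends only on the two balls.
\end{lemma}

\begin{proof}
Let $\mc R\mu$ denote the integral of the density of $\mu$ over a line. By the Blaschke--Petkantschin formula, the left side is at most $C\int_B\mc R\mu_1\,\mc R\mu_2$. By H\"older's inequality, it suffices to show that $\|\mc R\mu\|_{5/2}\le C$ for $\mu=\mu_1,\mu_2$.

Let $\chi_j$ be a smooth compactly supported mollifier at scale $2^{-j}$. The function $\mc R(\mu*\chi_0)$ is bounded, with bounded support. For $j\ge1$, put $\mu^{(j)}=\mu*(\chi_j-\chi_{j-1})$. The hypothesis gives
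\[
\|\mc R\mu^{(j)}\|_\infty\le C2^{j/2},\qquad\int_{|\xi|\le\rho}|\hat\mu|^2\le C\rho^{1/2}\quad(\rho\ge1).
\]
By the Fourier slice theorem,
\[
\|\mc R\mu^{(j)}\|_2^2=C\int\big|\widehat{\mu^{(j)}}\big|^2\frac{d\xi}{|\xi|}\le C2^{-j}\int\frac{|\hat\mu|^2\,d\xi}{1+2^{-j}|\xi|}\le C2^{-j/2}.
\]
Thus $\|\mc R\mu^{(j)}\|_{5/2}^{5/2}\le C2^{-j/4}$, and the norms are summable.
\end{proof}

\begin{proposition}\label{full}
Let $\beta>0$. Let $B_K$ be sets of planes in $V$ whose $2^{-K}$-neighborhoods have measure at most $2^{-\beta K}$. Then $\PP_Q(E\in B_K)\to0$.
\end{proposition}

\begin{proof}
If $d=1$, the Grassmannian is a point and $B_K$ is eventually empty. Let $d\ge2$ and $J=\lceil20d/\beta\rceil$. At each level $K_j=\lceil jK/J\rceil$, $1\le j\le J$, discard from the laws of $[x]$ and $[y]$ the cells of mass greater than $2^{-(d-1/2)K_j}$. By Lemma~\ref{dimy}, the discarded mass is $o(1)$.

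Spread the remaining mass uniformly within each cell of level $K$. After division by $C2^{dK/J}$, the two measures satisfy the hypothesis of Lemma~\ref{lines}. Consider the pairs of retained cells that contain a pair spanning a plane of $B_K$. For the product of the laws of $x^K$ and $y^K$, this set has probability at most
\[
C2^{2dK/J-\beta K/5}\le C2^{-\beta K/10}.
\]
A set of product probability $p$ has joint probability at most $(\II(x^K;y^K)+\log2)/\log(1/p)$. Here this tends to zero, by Lemma~\ref{indep}.
\end{proof}

\subsection{Proof of Theorem~\ref{rigid}}
Fix $\e>0$. Let $F_T$ be the union of the exceptional sets of Proposition~\ref{conc} for the intervals $[-2,2]$ and $\pm[\frac18,\frac38]$. Suppose that $\hat z_0\in Q$ and $|\log Z_T(z_0)-T\Lambda(\vp)|>2\e T$.

The number $Z_T(z_0)$ is the integral of $W_T(h_s\hat z_0)$ over $[-s_0,1-s_0]$. This interval lies in $[-1,1]$ and contains one of $\pm[0,\frac12]$. For $g$ near the identity, $h_sg$ is a bounded lower triangular matrix times $h_{s'}$, where $s\mapsto s'$ is $C^1$-close to the identity. By \eqref{distort}, for large $T$ we thus have $gz'\in F_T$ whenever $z'\in X$, $\dist(z',\hat z_0)\le e^{-2T}$, and $g$ lies in a fixed neighborhood of the identity.

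The map $z\mapsto E_z$ is a submersion whose fibers are local $G$-orbits. By Fubini's theorem, the $ce^{-2T}$-neighborhood of the set of planes $E$ that occur has measure at most $C\nu(F_T)$. This is exponentially small, and Proposition~\ref{full} applies. \qed

\section{Dimension of Directions with Large Deviations}\label{sec:proof}

We prove Theorem~\ref{horo} with $\eta=\min\{\eta_0,\eta_1/2,\kappa/2\}$. Note that $\tau<1$.

\subsection{Limit processes}\label{limits}
Let $\bar X=X\cup\{\infty\}$ be the one point compactification, with $\infty$ fixed by $G$. A starting point $z_0$ and a law $\mathsf Q$ on digit sequences define a process $(z_k,p_k,b_k)$, where $p_k$ is the conditional law of $b_k$ given the earlier digits. For a law $p$ on $\{0,1\}$, put $\kl(p)=\sum_bp(b)\log(2p(b))$.

Let $\mathfrak M$ be the set of laws of stationary processes $(z_k,p_k,b_k)_{k\in\Z}$, with $z_k\in\bar X$, that satisfy \eqref{walk} and for which $p_0$ is the law of $b_0$ given $(z_j,p_j)_{j\le0}$ and $(b_j)_{j<0}$. We use three properties of $\mathfrak M$.

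First, it is compact, since the last condition can be tested against continuous functions. It contains all limits of time averages of the laws of the processes above. By the strong law for martingales, it also contains all limits of empirical measures along $\mathsf Q$-almost every path.

Second, it contains almost every ergodic component of each of its members, since invariant events are measurable with respect to the past.

Third, a member carried by $X$ defines a walk with $\Delta\le\EE\kl(p_0)$, by convexity.

\subsection{The upper bound}
Let $\vp:X\to[0,\eta]$ be continuous. Choose Lipschitz functions $\vp_j^-\uparrow\vp$ and $\vp_j^+\downarrow\vp$ with values in $[0,\eta]$. Put $\Lambda^-=\lim\Lambda(\vp_j^-)\ge0$.

\begin{proposition}\label{upper}
If a sequence $\omega_j\in X$ eventually leaves every special set, then
\[
\limsup_{j\to\infty}\,\limsup_{T\to\infty}\frac1T\log Z_T^{\vp_j^+}(\omega_j)\le\Lambda^-.
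\]
\end{proposition}

\begin{proof}
Start at $\omega_j$, and give $s_0$ the law $\mathsf Q$ with density proportional to $\exp S_{n\tau}\vp_j^+(h_s\omega_j)$. The chain rule for relative entropy gives
\[
\log Z_{n\tau}^{\vp_j^+}(\omega_j)\le\sum_{k<n}\EE_{\mathsf Q}\big[S_\tau\vp_j^+(\hat z_k)-\kl(p_k)\big].
\]
Extend $\vp$ and $\vp_j^+$ by the value $\eta$ at $\infty$, so that they are upper semicontinuous. Let $n\to\infty$ and then $j\to\infty$ along suitable subsequences. Since $\vp_j^+$ decreases to $\vp$, we obtain a process in $\mathfrak M$ for which $\tau$ times the double upper limit is at most
\begin{equation}\label{gain}
\EE\big[S_\tau\vp(\hat z_0)-\kl(p_0)\big].
\end{equation}

Let $\Omega$ be the invariant event that $z_0$ is $\infty$ or is not generic. We claim that
\begin{equation}\label{escape}
\EE[(\kl(p_0)-\eta_1)1_\Omega]\ge0 .
\end{equation}
Fix a special set $\mc N$ and $\ell\ge1$. The function $w=u_{\mc N}/(u_{\mc N}+\ell)$ extends continuously to $\bar X$, with value $1$ on $\mc N\cup\{\infty\}$. Under $\mathsf Q$, the conditional mean increment of $\log(u_{\mc N}(z_k)+\ell)$ is at most $Cw(z_k)$, since $u_{\mc N}$ is moderate. By the Gibbs inequality, it is also at most
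\[
\kl(p_k)+\log\frac{\mc Pu_{\mc N}(z_k)+\ell}{u_{\mc N}(z_k)+\ell}.
\]
Combine the two bounds with weights $1-w$ and $w$. By Proposition~\ref{height}, the mean increment is at most the continuous function
\[
\Psi_\ell=Cw(1-w)+w\Big(\kl(p)+\log\big(1-(1-e^{-\eta_1})w+C_{\mc N}/\ell\big)\Big).
\]
When $\omega_j\notin\mc N$, the sum of the increments is bounded below independently of $n$. So $\EE\Psi_\ell\ge0$ for the limit process. As $\ell\to\infty$, $\Psi_\ell$ converges boundedly to $(\kl(p)-\eta_1)1_{\mc N\cup\{\infty\}}$. Letting $\mc N$ increase through the special sets proves \eqref{escape}.

Since $S_\tau\vp\le\eta$, the event $\Omega$ makes a nonpositive contribution to \eqref{gain}. So does each ergodic component outside $\Omega$ with $\EE\kl(p_0)>\eta_0$. Every remaining component is an $\eta_0$-good walk. For such a walk, the Gibbs inequality conditional on $\mc G_0$ and \eqref{distort} give
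\[
n\,\EE S_\tau\vp_j^-(\hat z_0)-n\Delta\le\EE\log Z_{n\tau}^{\vp_j^-}(z_0)+C_j .
\]
Divide by $n$, apply Theorem~\ref{rigid} with bounded convergence, and let $j\to\infty$. This shows that \eqref{gain} is at most $\tau\Lambda^-$ on each such component.
\end{proof}

By Proposition~\ref{conc}, almost every point $\omega$ is generic and satisfies $\frac1T\log Z_T^{\vp_j^+}(\omega)\to\Lambda(\vp_j^+)$ for all $j$. Apply Proposition~\ref{upper} to the constant sequence $\omega$. It follows that the limit $\Lambda(\vp)$ exists for our continuous $\vp$, and that
\begin{equation}\label{approx}
\Lambda(\vp)=\lim\Lambda(\vp_j^-)=\lim\Lambda(\vp_j^+).
\end{equation}

Now let $f$ be as in Theorem~\ref{horo}. Choose Lipschitz functions $f_j^-\uparrow f$ and $f_j^+\downarrow f$ with values in $[\inf f,\sup f]$. For $0\le\lambda\le\lambda_0$, the preceding discussion applies to $\vp=\lambda(f-\inf f)$. So $\Lambda_f(\lambda)$ exists.

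Let $\lambda$ attain the maximum defining $I_f(\e)$. By Proposition~\ref{upper}, there are $f^+=f_j^+$ and a special set outside which
\[
\limsup_{T\to\infty}\tfrac1T\log Z_T^{\lambda f^+}(z)\le\Lambda_f(\lambda)+\delta .
\]
Otherwise we could choose a counterexample $\omega_j$ for $f_j^+$ outside the first $j$ special sets.

Let $\e'<\e$. By \eqref{distort} and Markov's inequality, for large $n$ the set $\{s:S_{n\tau}f^+(h_sz)\ge\e'n\tau\}$ meets at most
\[
C2^n\exp\big(n\tau(\Lambda_f(\lambda)+2\delta-\lambda\e')\big)
\]
dyadic intervals of length $2^{-n}$. The set in part (1) lies in the upper limit of these sets. As $e^\tau=2^{1/2}$, letting $\e'\to\e$ proves part (1) of Theorem~\ref{horo}.

\subsection{Construction of a measure on directions}
Assume $\e<\e_0(f)$, and fix $a\in(\e,\e_0(f))$. The function $\lambda a-\Lambda_f(\lambda)$ is not maximal at $\lambda_0$. Let $\beta>0$ be small, with
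\[
2\beta<I_f(a)-\lambda_0a+\Lambda_f(\lambda_0).
\]
By \eqref{approx} and equicontinuity in $\lambda$, we may fix $f^-=f_j^-$ with $|\Lambda(\lambda f^-)-\Lambda_f(\lambda)|<\beta/2$ on $[0,\lambda_0]$.

For a word $w$ of $n$ digits, with dyadic value $s(w)$, put $S_w(z)=S_{n\tau}f^-(h_{s(w)}z)$. By \eqref{distort}, replacing $s(w)$ by another point of its dyadic interval changes this by at most a constant $C_1$. Let
\[
\Lambda_{n,z}(\lambda)=\frac1{n\tau}\log\Big(2^{-n}\sum_{|w|=n}e^{\lambda S_w(z)}\Big).
\]
Fix a large integer $n_1\ge C_1/(\beta\tau)$. Call $n\ge n_1$ \emph{admissible at $z$} if $\max_{[0,\lambda_0]}|\Lambda_{n,z}-\Lambda_f|<\beta$. Let $O_m$ be the open set where some $n\le m$ is admissible. By Theorem~\ref{rigid} and equicontinuity in $\lambda$,
\begin{equation}\label{inO}
z_0\in\bigcup_mO_m\quad\text{almost surely, for every $\eta_0$-good walk.}
\end{equation}

\begin{lemma}\label{block}
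If $n$ is admissible at $z$, there is a law $\mathsf q$ on words of length $n$ such that
\begin{enumerate}
\item[(a)] $2^n\mathsf q(w)\le e^{\eta\tau n}$ for all $w$;
\item[(b)] $\EE_{\mathsf q}S_w(z)\ge an\tau$ and $\EE_{\mathsf q}\log(2^n\mathsf q(w))\le n\tau(I_f(a)+\beta)$;
\item[(c)] $\EE_{\mathsf q}u_{\mc N}(z_n)\le e^{-\eta_1}u_{\mc N}(z)+C'_{\mc N}$ for every special set $\mc N$, with $C'_{\mc N}$ independent of $n$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ maximize $\lambda a-\Lambda_{n,z}(\lambda)$ on $[0,\lambda_0]$, and take $\mathsf q(w)$ proportional to $e^{\lambda S_w(z)}$. Property (a) holds because $\lambda\osc f^-\le\eta$.

By the choice of $\beta$, we have $\lambda<\lambda_0$. So $\Lambda_{n,z}'(\lambda)\ge a$, with equality unless $\lambda=0$. The two means in (b) are therefore $n\tau\Lambda_{n,z}'(\lambda)$ and $n\tau(\lambda a-\Lambda_{n,z}(\lambda))$. This proves (b).

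Let $U_k$ be the mean of $u_{\mc N}(z_k)$ when words of length $k$ have weights proportional to $e^{\lambda S_w(z)}$. Appending $j$ digits changes $\lambda S_w$ by an amount in a fixed interval of length $\eta\tau j+2\lambda_0C_1$. By Proposition~\ref{height},
\[
U_{k+j}\le e^{\eta\tau j+2\lambda_0C_1}\big(e^{-\eta_1j}U_k+jC_{\mc N}\big).
\]
Since $\eta\le\eta_1/2$, the coefficient of $U_k$ is at most $e^{-\eta_1}$ for $j\ge n_1$, if $n_1$ is large. This condition does not involve $\mc N$. Write $n$ as a sum of integers in $[n_1,2n_1]$ and iterate to get (c).
\end{proof}

Given $m$ and a starting point, define a law $\mathsf Q$ on digit sequences block by block. If the current point lies in $O_m$, take the least admissible $n$ and draw $n$ digits with law $\mathsf q$. Otherwise draw one fair digit, and call this time \emph{idle}. An idle block satisfies (a), (c) and the second inequality in (b).

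\begin{lemma}\label{idle}
There are $m$ and a special set such that, for every starting point outside this set, the idle times $\mathsf Q$-almost surely have upper density at most $\beta$.
\end{lemma}

\begin{proof}
Let $Y_0,Y_1,\dots$ be the points at which blocks start, and suppose $Y_0\notin\mc N$. By (c), $\EE u_{\mc N}(Y_i)$ is bounded, and
\[
\EE\big(u_{\mc N}(Y_{i+1})^{1/2}\mid Y_0,\dots,Y_i\big)\le e^{-\eta_1/2}u_{\mc N}(Y_i)^{1/2}+(C'_{\mc N})^{1/2}.
\]
The strong law for $L^2$-bounded martingale differences gives, almost surely,
\begin{equation}\label{tight}
\limsup_{n\to\infty}\frac1n\sum_{i<n}u_{\mc N}(Y_i)^{1/2}\le C''_{\mc N},
\end{equation}
with $C''_{\mc N}$ independent of $m$ and $Y_0$.

Suppose the lemma fails. For each $m$, choose a starting point outside the first $m$ special sets, and a typical path from it whose idle times have upper density greater than $\beta$. Record the indicator $e_k$ of the idle times along with $(z_k,p_k,b_k)$. Take a limit of empirical measures realizing this density, and then a limit as $m\to\infty$. We obtain a stationary process that projects to $\mathfrak M$, has $\PP(e_0=1)\ge\beta$, and almost surely has two further properties.

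First, if $e_0=1$, then $z_0\notin\bigcup_mO_m$, because the sets $O_m$ are open and increasing. In this case $z_0$ is also a generic point of $X$, by \eqref{tight}.

Second, if $i<j$ and $e_i=e_j=1$, then $\prod_{i\le k<j}2p_k(b_k)\le e^{\eta\tau(j-i)}$. This closed condition holds along our paths by (a).

Choose a typical ergodic component in which $\PP(e_0=1)>0$. Genericity is an invariant property, so $z_0$ is almost surely generic. The function $\log(2p_0(b_0))$ is integrable, with mean $\EE\kl(p_0)$. The ergodic theorem and the second property give $\EE\kl(p_0)\le\eta\tau\le\eta_0$. So the component is an $\eta_0$-good walk, and the first property contradicts \eqref{inO}.
\end{proof}

\subsection{The lower bound}
Take $m$ and a starting point $z$ as in Lemma~\ref{idle}. The blocks have bounded length, so the strong law for martingales applies to both quantities in (b). For $\mathsf Q$-almost every $s$, we get
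\[
\liminf_{T\to\infty}\frac1TS_Tf^-(h_sz)\ge a-\beta-\beta(a+\|f\|_\infty).
\]
The two losses come from the error $C_1$ in each non-idle block and from the idle times. The right side exceeds $\e$ if $\beta$ is small. Also, almost surely,
\[
\limsup_{n\to\infty}\frac1n\log\big(2^n\mathsf Q(b_0,\dots,b_{n-1})\big)\le\tau(I_f(a)+\beta).
\]
By the mass distribution principle, every set of full $\mathsf Q$-measure has dimension at least $1-\frac12(I_f(a)+\beta)$. Since $I_f$ is continuous, choosing $a$ close to $\e$ and then $\beta$ small proves part (2). This completes the proofs of Theorems~\ref{horo} and~\ref{main}. \qed

\subsection{Proof of Corollary~\ref{quad}}
Write $\sigma^2=\sigma^2(f)$. By Proposition~\ref{expansion}, the convex function $\Lambda_f$ is positive for small $\lambda>0$. Hence $\e_0(f)>0$. For small $\e$, the concave function $\lambda\e-\Lambda_f(\lambda)$ vanishes at $0$ and is negative at $4\e/\sigma^2$. Its maximum is therefore attained between these points, and
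\[
I_f(\e)=\frac{\e^2}{2\sigma^2}+O(\e^3\log^2\e).
\]
The same holds for $-f$. The set in the corollary is $\overline B(\omega,f,\e)\cup\overline B(\omega,-f,\e)$, so Theorem~\ref{main} applies. \qed

\section{Dependence on the Surface for Large Deviations}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{counter}]
Since the Veech group is not a lattice, $\mc M$ is not a single orbit, and $\dim V\ge3$. Choose a Schottky subgroup $\Sigma$ of the Veech group that fixes all lifts of $\omega$ to $X$ and has critical exponent $\delta\in(0,\frac14)$. The bounded $g_t$-orbits in $G/\Sigma$ form a compact set. Let $Y$ be its image in $\mc M$.

Let $f:\mc M\to[0,1]$ be Lipschitz, equal to $1$ on $Y$, and supported in a small compact neighborhood of $Y$ specified below. Put $\e=1-\nu_{\mc M}(f)>0$. The directions corresponding to the limit set of $\Sigma$ give geodesics asymptotic to $Y$. So $\dim_H\underline B(\omega,f,\e)\ge\delta$.

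Cover $\tilde Y=\pi^{-1}Y$ by finitely many small open coordinate balls $Q_i$. A \emph{type} of a geodesic segment from $\overline{Q_i}$ to $\overline{Q_{i'}}$ is the triple $(i,i',\Gamma)$, where $\Gamma$ is the parallel transport on $\mathbb V$. Segments of length $t\ge1$ have at most $e^{C_0t}$ types. The types of those contained in $\tilde Y$ are determined, up to boundedly many choices, by elements of $\Sigma$ of norm at most $Ce^t$. There are $e^{2\delta t+o(t)}$ such elements.

Fix $\ell\ge8$ so large that segments of length $\ell$ in $\tilde Y$ have at most $e^{\ell/2}$ types. By compactness, $\tilde Y$ has a neighborhood $O$ such that $O\cup g_\ell O\subset\bigcup Q_i$ and segments of length $\ell$ starting in $O$ have no other types. Choose the support of $f$ so that $f(g_tz)=0$ whenever $z\notin O$ and $0\le t\le\ell$.

Let $B_n$ be the set of $z\in O\cap g_{-n\ell}O$ such that $g_{j\ell}z\notin O$ for at most $n/(8C_0)$ indices $j<n$. Cut the corresponding segment of length $t=n\ell$ into the pieces of length $\ell$ that start in $O$ and the maximal runs of other pieces. The number of possible types is at most
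\[
2^ne^{t/2}e^{t/8}\le e^{3t/4}.
\]
Fix a type. The corresponding points of $B_n$, and their images under $h_s$ with $|s|\le ce^{-2t}$, have both $e^t\Gamma x$ and $y$ bounded. As $|\det\Gamma|_V|\asymp1$, they occupy measure at most $Ce^{-t\dim V}\le Ce^{-3t}$. Therefore
\[
\nu(h_{[-1,1]}B_n)\le Ce^{2t}e^{3t/4}e^{-3t}=Ce^{-n\ell/4}.
\]
Apply the Borel--Cantelli lemma and invariance of $\nu$. For almost every $z$, no point $g_{i\ell}h_sz$ with $i\in\mathbb N$ and $s\in\R$ lies in infinitely many $B_n$.

On the other hand, suppose $\limsup\frac1TS_Tf(h_sz)=1$. Then the indices $i$ with $g_{i\ell}h_sz\in O$ have upper density one. For any such $i$, the point $g_{i\ell}h_sz$ lies in infinitely many $B_n$. So for almost every $z$ there is no such $s$. By the reduction to horocycles, $\overline B(\omega',f,\e)$ is empty for almost every $\omega'$.
\end{proof}

\end{document}
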